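\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\wtos}{\stackrel{*}{\rightharpoonup}}

\title{$Q$-tensor bulk energies from the joint limit\\ of order parameter and energy density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short direct proof of the formula $f_{\rm hom}=4\widehat f^{**}$ of Braides, Cicalese and Solombrino for the continuum limit of planar nearest-neighbor spin systems with head-to-tail symmetry. The energy density is treated as one more coordinate of the order parameter. Both $\Gamma$-convergence inequalities then concern a single compact convex set, and a recovery sequence for any measurable field is written down in one step. No homogenization, integral-representation or relaxation theorem is used, and the proof works in every dimension. Independently, the same device gives short proofs of the general compactness and homogenization theorems for these systems.
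\end{abstract}

\section{Introduction}
The bulk behavior of a lattice spin system is described by the $\Gamma$-limit of its energy as the lattice spacing $\e$ vanishes. If the energy does not distinguish a unit spin $u$ from $-u$, as in lattice models of nematic liquid crystals, the natural variable is the tensor $u\otimes u$. Braides, Cicalese and Solombrino \cite{BCS} studied the limits of such systems in this variable. From the general theory of Alicandro, Cicalese and Gloria \cite{ACG} they deduced that periodic systems have a limit $\int_\Om f_{\rm hom}(Q(x))\,dx$, where $f_{\rm hom}$ is given by minimum problems on larger and larger cubes.

The central result of \cite{BCS} (Theorem 3.11; we use the numbering of the 2013 arXiv version) computes this density for the planar energies
\[
E_\e(u)=\sum_{|i-j|=1}\e^2f(u_i,u_j),\qquad u_i\in S^1,
\]
where $f$ is bounded, symmetric, and even in each variable. It states that
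\begin{equation}\label{intro}
f_{\rm hom}=4\widehat f^{**},\qquad
\widehat f(Q)=\inf\Bigl\{f(u,v):\ \frac{u\otimes u+v\otimes v}{2}=Q\Bigr\},
\end{equation}
where $^{**}$ denotes the convex lower-semicontinuous envelope. The argument there goes through an algebraic decomposition of planar $Q$-tensors, a second interpolation on a rotated dual lattice, and a comparison of the two interpolations. The upper bound is written out for a three-dimensional analogue, where the homogenization theorem of \cite{ACG} serves to reduce to constant fields and to pass from $\widehat f$ to $\widehat f^{**}$. For sphere-valued spins, Braides and Vallocchia \cite{BV} later obtained a sharper form of that theorem by blow-up, again taking the upper bound from \cite{ACG}.

In Theorem \ref{main} we prove \eqref{intro} without these ingredients. To each bond we attach the pair formed by its mean tensor and its energy, and we let $C$ be the closed convex hull of all such pairs. The lower boundary of $C$ is the graph of $\widehat f^{**}$. The lower bound holds because weak$^*$ limits cannot leave $C$. For the upper bound, the mean of $(Q,\widehat f^{**}(Q))$ over a square of side $\sqrt\e$ lies in $C$, so that four strips of checkerboard reproduce it up to $O(\sqrt\e)$. Since we average the pair, and not $Q$ alone, the convergence of the energies is part of the weak$^*$ convergence. We thus need no density or diagonal argument and no continuity of $\widehat f^{**}$ (which may fail). The only tools are Carath\'eodory's theorem on convex hulls and the elementary Lemma \ref{weak}.

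The geometry of planar $Q$-tensors plays no role, and we obtain $f_{\rm hom}=2N\widehat f^{**}$ in every dimension $N$. For $N=3$ an explicit density is found in \cite{BCS} only when next-to-nearest interactions with a particular weight are added; that formula is recovered in Theorem \ref{three}. In the last section, on which the preceding ones do not depend, we use the same device to prove the two general theorems that \cite{BCS} takes from \cite{ACG}. The gradient and vortex scalings also studied in \cite{BCS} are not considered here.

Several of the ideas we use are known. Bond midpoints and the periodic patterns are those of \cite{BCS}, and go back to \cite{ABC} for binary spins. Adjoining the cost to the state before convexifying is classical in control theory \cite{Ces}. The description of weak$^*$ limits by closed convex hulls, and the mixing of finitely many values on small sets, are standard (see \cite{Tar,ET}). In the last section we also use the convexifying effect of Minkowski averages due to Shapley, Folkman and Starr, in a probabilistic form as in \cite{Cas}, and the viewpoint of set-valued martingales \cite{HU}. Our contribution is to apply these ideas directly on the lattice, where they replace the abstract theory.

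\section{Notation and Preliminaries}
Let $N\ge2$, let $\Om\subset\R^N$ be a bounded Lipschitz open set, and put $W=[-\frac12,\frac12)^N$ and $\Z_\e(\Om)=\{i\in\Z^N:\e i\in\Om\}$. The \emph{grid of side $r$} consists of the cubes $r(i+[0,1)^N)$, $i\in\Z^N$. The mean of a function $z$ over $B$ is $\langle z\rangle_B$. In the space $\M$ of symmetric $N\times N$ matrices, with the Frobenius product $P:Q$, we set
\[
Y=\{u\otimes u:\ u\in S^{N-1}\},\qquad K=\{Q\in\M:\ Q\ge0,\ \operatorname{tr}Q=1\}.
\]
By the spectral theorem, $K$ is the convex hull of $Y$. Since $u\otimes u$ determines $u$ up to sign, head-to-tail symmetric potentials are simply functions on $Y\times Y$.

A \emph{configuration} is a map $i\mapsto Q_i$ from $\Z^N$ to $Y$. At scale $\e$, a function on $\Z^N$ is identified with the function on $\R^N$ that takes its $i$-th value on the cell $\e(i+W)$. Our energies $F_\e$ involve only the sites of $\Z_\e(\Om)$, and are $+\infty$ on those elements of $L^\infty(\Om;\M)$ which are not restrictions of configurations. The values on cells centered outside $\Om$ affect neither energies nor weak$^*$ limits in $\Om$.

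All configurations lie in $L^\infty(\Om;K)$, which is weakly$^*$ compact and metrizable. Hence every $\Gamma$-limit is $+\infty$ outside this set, and we shall not repeat this. The functionals $F_\e$ $\Gamma$-converge to $F$ if, for all $Q\in L^\infty(\Om;K)$, we have $\liminf_\e F_\e(Q_\e)\ge F(Q)$ whenever $Q_\e\wtos Q$ (lower bound), and $F_\e(Q_\e)\to F(Q)$ for some $Q_\e\wtos Q$ (upper bound).

Carath\'eodory's theorem states that a point in the convex hull of a subset $A$ of a $d$-dimensional affine space is a convex combination of at most $d+1$ points of $A$. We shall also use the following standard facts.

\begin{lemma}\label{weak}
Let $z_\e$ be bounded in $L^\infty(\Om;\R^d)$ and let $z\in L^\infty(\Om;\R^d)$.
\begin{itemize}
\item[(a)] If the $z_\e$ take values in a closed convex set $C$ and $z_\e\wtos z$, then $z\in C$ a.e.
\item[(b)] If $r_\e\to0$ and $\langle z_\e-z\rangle_B\to0$ uniformly over the cubes $B\subset\Om$ of the grid of side $r_\e$, then $z_\e\wtos z$.
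\end{itemize}
\end{lemma}
\begin{proof}
(a) The means of $z$ over cubes lie in $C$, hence so do its values at Lebesgue points. (b) It suffices to test with $\varphi\in C_c(\Om;\R^d)$. For small $\e$ the cubes cover the support of $\varphi$, and on each of them $\varphi$ is constant up to a uniform error $o(1)$.
\end{proof}

\section{The bulk scaling: explicit formulas}

\subsection{Nearest-neighbor interactions}
Let $f\colon Y\times Y\to\R$ be bounded and satisfy $f(P,R)=f(R,P)$. No regularity is assumed. Summing over ordered pairs in $\Z_\e(\Om)$, we set
\begin{equation}\label{nn}
F_\e(Q)=\sum_{|i-j|=1}\e^Nf(Q_i,Q_j).
\end{equation}
To a bond with values $P,R\in Y$ we attach the point
\[
a(P,R)=\Bigl(\frac{P+R}2,\ f(P,R)\Bigr)\in\M\times\R .
\]
Let $A$ be the range of $a$, let $C$ be the closed convex hull of $A$, and let
\begin{equation}\label{fhat}
\widehat f(Q)=\inf\{t:\ (Q,t)\in A\},
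\end{equation}
with $\inf\emptyset=+\infty$. The set $C$ is compact and its projection on $\M$ is $K$. Moreover
\begin{equation}\label{env}
\widehat f^{**}(Q)=\min\{t:\ (Q,t)\in C\}\qquad\text{for all }Q\in K.
\end{equation}
Indeed, the right-hand side (extended by $+\infty$) is convex, lower semicontinuous and below $\widehat f$. It is the largest such function, because the epigraph of any other is closed, convex and contains $A$, hence contains $C$.

\begin{theorem}\label{main}
The functionals \eqref{nn} $\Gamma$-converge, for the weak$^*$ topology of $L^\infty(\Om;\M)$, to
\[
F(Q)=2N\int_\Om\widehat f^{**}(Q(x))\,dx,\qquad Q\in L^\infty(\Om;K).
\]
\end{theorem}

\begin{proof}
To any configuration $Q_\e$ we associate the $C$-valued, piecewise-constant function
\[
z_\e(x)=(\widetilde Q_\e(x),t_\e(x)):=\frac1{2N}\sum_{\xi\in\Z^N,\ |\xi|=1}a\bigl(Q_\e(x),Q_\e(x+\e\xi)\bigr).
\]
As $\e\to0$ we have
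\begin{equation}\label{two}
\widetilde Q_\e-Q_\e\wtos0,\qquad F_\e(Q_\e)=2N\int_\Om t_\e\,dx+o(1).
\end{equation}
For the first relation, note that $\widetilde Q_\e$ is an average of translates of $Q_\e$ by at most $\e$; the translations can be moved onto the test function, and they are continuous in $L^1(\R^N)$. The second holds because $f$ is bounded and the two sides count the same bonds outside an $O(\e)$-neighborhood of $\partial\Om$.

\smallskip
\emph{Lower bound.} Let $Q_\e\wtos Q$. Choose a subsequence which realizes $\liminf_\e F_\e(Q_\e)$ and along which $t_\e\wtos t$. Then $z_\e\wtos(Q,t)$, so $(Q,t)\in C$ a.e.\ by Lemma \ref{weak}(a). By \eqref{env} we have $t\ge\widehat f^{**}(Q)$ a.e., and \eqref{two} gives $\liminf_\e F_\e(Q_\e)=2N\int_\Om t\,dx\ge F(Q)$.

\smallskip
\emph{Upper bound.} Let $Q\in L^\infty(\Om;K)$. By \eqref{env} the measurable function $z=(Q,\widehat f^{**}(Q))$ takes values in $C$. Hence $\langle z\rangle_B\in C$ for each cube $B\subset\Om$ of the grid of side $\sqrt\e$. By Carath\'eodory's theorem there is a convex combination, depending on $B$, such that
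\[
\Bigl|\langle z\rangle_B-\sum_{k=1}^m\lambda_k\,a(P_k,R_k)\Bigr|\le\e,
\]
where $m$ depends only on $N$ ($m=4$ if $N=2$). Cut $B$, parallel to one of its faces, into slabs $B_k$ of volume $\lambda_k|B|$. For $\e i\in B_k$ set
\[
(Q_\e)_i=\begin{cases}P_k&\text{if $i_1+\dots+i_N$ is even,}\\ R_k&\text{if $i_1+\dots+i_N$ is odd.}\end{cases}
\]
At the sites lying in none of the cubes choose any value in $Y$.

Since $a$ is symmetric, $z_\e=a(P_k,R_k)$ at all points of $B_k$ farther than $2\e$ from $\partial B_k$. The remaining points fill a fraction at most $4Nm\sqrt\e$ of $B$. Therefore
\[
|\langle z_\e-z\rangle_B|\le\e+4Nm\sqrt\e\,\operatorname{diam}C,
\]
and $z_\e\wtos z$ by Lemma \ref{weak}(b). By \eqref{two}, the first component of this convergence gives $Q_\e\wtos Q$, and the second gives $F_\e(Q_\e)\to F(Q)$.
\end{proof}

\begin{remark}
For $N=2$ this is \cite[Theorem 3.11]{BCS}. There $\widehat f$ is defined by cases: it is the value of $f$ at the unique pair with midpoint $Q$ if $Q\ne\frac12I$, and the minimum of $f$ over orthogonal spins if $Q=\frac12I$ (to be read as an infimum when it is not attained). This agrees with \eqref{fhat}. Indeed, for $u=(\cos\theta,\sin\theta)$,
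\[
u\otimes u=\frac12I+\frac12\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix},
\]
so $Y$ is a circle bounding the disc $K$. A point of a disc other than the center is the midpoint of exactly one, possibly degenerate, chord. The center is the midpoint of the diameters, which correspond to orthogonal spins.
\end{remark}

In \cite{BCS} the density $f_{\rm hom}$ is also described by an asymptotic formula. Here that formula is a consequence of the $\Gamma$-convergence. Given $\bar Q\in K$ and $\rho>0$, let $m_h(\bar Q,\rho)$ be $h^{-N}$ times the infimum of the energy on $hW\cap\Z^N$ (with $\e=1$), taken over the configurations whose average on these sites is at distance at most $\rho$ from $\bar Q$.

\begin{corollary}\label{cell}
For all $\bar Q\in K$ the following limits exist, and
\[
f_{\rm hom}(\bar Q):=\lim_{\rho\to0}\lim_{h\to\infty}m_h(\bar Q,\rho)=2N\widehat f^{**}(\bar Q).
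\]
\end{corollary}
\begin{proof}
Let $g=2N\widehat f^{**}$, let $\Om$ be the interior of $W$, and let $\e=1/h$. The normalized energy and the average in the definition of $m_h$ differ from $F_\e(Q)$ and $\langle Q\rangle_\Om$ by $o(1)$, uniformly in $Q$. Let $Q_\rho$ minimize $g$ on $\{Q\in K:|Q-\bar Q|\le\rho\}$. Weak$^*$ compactness, the lower bound and Jensen's inequality give $\liminf_hm_h\ge g(Q_\rho)$. For $0<s<1$, a recovery sequence for the constant $sQ_\rho+(1-s)\bar Q$ is admissible for large $h$, whence $\limsup_hm_h\le sg(Q_\rho)+(1-s)g(\bar Q)$. Letting $s\to1$ we get $\lim_hm_h=g(Q_\rho)$. This is at most $g(\bar Q)$, and tends to $g(\bar Q)$ as $\rho\to0$ by lower semicontinuity.
\end{proof}

\subsection{Next-to-nearest interactions in three dimensions}
Let $N=3$, let $f$ be as above, and consider
\begin{equation}\label{nnn}
F_\e(Q)=\sum_{|i-j|=1}\e^3f(Q_i,Q_j)+\frac14\sum_{|i-j|=\sqrt2}\e^3f(Q_i,Q_j).
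\end{equation}
Square faces now take the place of bonds. We set
\[
a(P_1,\dots,P_4)=\Bigl(\frac14\sum_kP_k,\ \sum_{k<l}f(P_k,P_l)\Bigr)
\]
and define $A$, $C$ and $\widehat f$ from this symmetric map as before, so that \eqref{env} still holds. The next statement is \cite[Theorem 3.19]{BCS}.

\begin{theorem}\label{three}
The functionals \eqref{nnn} $\Gamma$-converge to $\frac32\int_\Om\widehat f^{**}(Q(x))\,dx$, $Q\in L^\infty(\Om;K)$.
\end{theorem}
\begin{proof}
Define $z_\e$ at the site $i$ as the average of $a$ over the three faces $\{i,i+e_k,i+e_l,i+e_k+e_l\}$, $k<l$. Its first component is again an average of translates of $Q_\e$ by $O(\e)$. An edge lies in four faces and a diagonal in one, while their weights in \eqref{nnn} are $2$ and $\frac12$. Thus \eqref{two} holds with $\frac32$ in place of $2N$. In place of the checkerboard, assign four given values according to the class of $(i_1+i_3,i_2+i_3)$ modulo $2$; every face then carries all four. The rest of the proof of Theorem \ref{main} is unchanged.
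\end{proof}

\section{The bulk scaling: general interactions}
We turn to the energies
\begin{equation}\label{gen}
F_\e(Q)=\sum_{i,j\in\Z_\e(\Om)}\e^Nf_\e^{j-i}(\e i,Q_i,Q_j),
\end{equation}
where $|f_\e^\xi(\e i,\cdot,\cdot)|\le c_{\e,i}^\xi$ on $Y\times Y$ and, as in \cite{BCS},
\begin{equation}\label{hyp}
\limsup_{\e\to0}\ \sup_i\sum_{\xi\in\Z^N}c^\xi_{\e,i}<\infty,\qquad
\lim_{L\to\infty}\ \limsup_{\e\to0}\ \sup_i\sum_{|\xi|\ge L}c^\xi_{\e,i}=0.
\end{equation}
We adjoin the energy density to the order parameter by setting
\begin{equation}\label{zgen}
z_\e[Q]_i=\Bigl(Q_i,\ \sum_{j\in\Z_\e(\Om)}f_\e^{j-i}(\e i,Q_i,Q_j)\Bigr),
\end{equation}
with second component $0$ if $i\notin\Z_\e(\Om)$. For small $\e$ these functions are bounded by a constant $M$, and $F_\e(Q)$ is the integral over $\Om$ of the second component, up to a uniform $o(1)$. Moreover, for each fixed cube $B\subset\Om$,
\begin{equation}\label{loc}
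\sup\bigl\{|\langle z_\e[Q]-z_\e[Q']\rangle_B|:\ Q_i=Q'_i\text{ whenever }\e i\in B\bigr\}\to0 .
\end{equation}
Indeed, the layer of width $(L+1)\e$ along $\partial B$ has vanishing volume. In the rest of $B$ only terms with $|j-i|\ge L$ can differ, and these are controlled by \eqref{hyp}.

\subsection{Compactness and integral representation}
The following is \cite[Theorem 3.3]{BCS}, obtained there from \cite[Theorem 3.4]{ACG}; on the continuity of the integrand see Remark \ref{cont}.

\begin{theorem}\label{compact}
Assume \eqref{hyp}. Every sequence $\e\to0$ has a subsequence along which the functionals \eqref{gen} $\Gamma$-converge to $\int_\Om g(x,Q(x))\,dx$, $Q\in L^\infty(\Om;K)$, for some bounded Borel function $g\colon\Om\times K\to\R$ which is convex and lower semicontinuous in the second variable.
\end{theorem}

\begin{proof}
\emph{Step 1: the attainable means.} Let $\mathcal D$ be the countable family of the cubes $B\subset\Om$ of the grids of side $2^{-n}$, $n\ge0$. Let $C_\e(B)$ be the closure of the set of all means $\langle z_\e[Q]\rangle_B$. The nonempty compact subsets of a closed ball form a compact space for the Hausdorff distance. Along a subsequence we thus have $C_\e(B)\to C(B)$ for all $B\in\mathcal D$. If $B$ is divided into equal cubes $B_1,\dots,B_m\in\mathcal D$, then
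\begin{equation}\label{add}
C(B)=\frac1m\bigl(C(B_1)+\dots+C(B_m)\bigr).
\end{equation}
The inclusion $\subset$ follows by splitting the integral over $B$. The other follows from \eqref{loc}, by pasting configurations chosen separately on the $B_k$.

This identity forces $C(B)$ to be convex. Let $p=\frac1m\sum p_k$ and $q=\frac1m\sum q_k$ be two of its points, with $p_k,q_k\in C(B_k)$. For every choice of signs,
\[
\frac{p+q}2+\frac1m\sum_{k=1}^m\pm\frac{p_k-q_k}2\in C(B).
\]
Averaged over the signs, the squared norm of the second term is at most $M^2/m$. Since $m$ is arbitrarily large and $C(B)$ is closed, $\frac12(p+q)\in C(B)$.

\smallskip
\emph{Step 2: the integrand.} Let $\sigma_B(\eta)=\max_{z\in C(B)}\eta\cdot z$ for $\eta\in\M\times\R$, and let $B_n(x)$ be the cube containing $x$ in the grid of side $2^{-n}$. By \eqref{add}, the functions $x\mapsto\sigma_{B_n(x)}(\eta)$ form a bounded martingale on each cube of $\mathcal D$, so they converge a.e. They are $M$-Lipschitz in $\eta$, so one Borel null set serves for all $\eta$. The limit $\sigma(x,\eta)$ satisfies $\langle\sigma(\cdot,\eta)\rangle_B=\sigma_B(\eta)$ for $B\in\mathcal D$. Being sublinear in $\eta$, it is the support function of a nonempty compact convex set $C(x)$. For $z\in L^\infty(\Om;\M\times\R)$ we have
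\begin{equation}\label{equiv}
z(x)\in C(x)\ \text{ a.e.}\quad\Longleftrightarrow\quad\langle z\rangle_B\in C(B)\ \text{ for all }B\in\mathcal D .
\end{equation}
Indeed, by convexity and Lebesgue's differentiation theorem, both sides say that $\eta\cdot z\le\sigma(\cdot,\eta)$ a.e.\ for all $\eta$ in a countable dense set.

Constant configurations show that $\sigma_B(P,0)=\max_{Q\in K}P:Q$ for all $P\in\M$, so the projection of $C(x)$ on $\M$ is $K$. For $Q\in K$ set
\[
g(x,Q)=\min\{t:\ (Q,t)\in C(x)\},
\]
and $g(x,Q)=0$ on the exceptional null set. This function is bounded by $M$, and is convex and lower semicontinuous in $Q$. Its convex conjugate in $Q$ is $P\mapsto\sigma(x,(P,-1))$. Hence $g(x,Q)$ is the supremum of $P:Q-\sigma(x,(P,-1))$ over rational $P$, and $g$ is Borel.

\smallskip
\emph{Step 3: the two bounds.} Let $Q_\e\wtos Q$, and let $z_\e[Q_\e]\wtos(Q,t)$ along a subsequence realizing $\liminf_\e F_\e(Q_\e)$. The mean of $(Q,t)$ over each $B\in\mathcal D$ lies in $C(B)$. By \eqref{equiv} we get $t\ge g(\cdot,Q)$ a.e., which gives the lower bound.

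Conversely, let $Q\in L^\infty(\Om;K)$ and $z=(Q,g(\cdot,Q))$, and fix $n$. By \eqref{equiv}, for each of the finitely many $B\in\mathcal D$ of side $2^{-n}$ there are configurations for which the mean of $z_\e$ over $B$ tends to $\langle z\rangle_B$. Paste them into one configuration $Q^n_\e$. By \eqref{loc},
\[
\delta_n(\e):=\max_B|\langle z_\e[Q_\e^n]-z\rangle_B|\to0\qquad\text{as }\e\to0.
\]
Let $n(\e)\to\infty$ so slowly that $\delta_{n(\e)}(\e)\to0$. Then $z_\e[Q_\e^{n(\e)}]\wtos z$ by Lemma \ref{weak}(b), which gives the upper bound.
\end{proof}

\begin{remark}\label{cont}
In \cite{BCS} the integrand is called a Carath\'eodory function. By convexity $g(x,\cdot)$ is continuous in the relative interior of $K$, and the term must be understood in this sense, since continuity on all of $K$ may fail. To see this, adapting an example of \cite{BV}, fix $P_0\in Y$ and take in \eqref{nn} $f(P_0,P_0)=0$ and $f=1$ otherwise. The points of $Y$ are extreme in $K$, so \eqref{env} gives $\widehat f^{**}(P_0)=0$ and $\widehat f^{**}=1$ on $Y\setminus\{P_0\}$.
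\end{remark}

\subsection{Homogenization}
Assume now that $f^\xi_\e(\e i,P,R)=f^\xi(i,P,R)$, where $f^\xi$ is $k$-periodic in each coordinate of $i$ and $\sum_\xi\sup|f^\xi|<\infty$. Define $m_h$ as in Corollary \ref{cell}, using the energy \eqref{gen}. The following is \cite[Theorem 3.5]{BCS}, obtained there from \cite[Theorem 5.3]{ACG}.

\begin{theorem}\label{hom}
The whole family $F_\e$ $\Gamma$-converges to $\int_\Om f_{\rm hom}(Q(x))\,dx$, $Q\in L^\infty(\Om;K)$, where $f_{\rm hom}(\bar Q)=\lim_{\rho\to0}\lim_{h\to\infty}m_h(\bar Q,\rho)$.
\end{theorem}
\begin{proof}
If a configuration $Q$ is periodic on a cube whose side is a multiple of $k$, then so is $i\mapsto\bigl(Q_i,\sum_{\xi\in\Z^N}f^\xi(i,Q_i,Q_{i+\xi})\bigr)$. Call $\mu(Q)$ the mean of this function over a period, and let $C$ be the closure of the bounded set of all such $\mu(Q)$.

Fix $B\in\mathcal D$. As in the proof of \eqref{loc}, letting $j$ range over all of $\Z^N$ in \eqref{zgen} changes means over $B$ by a uniform $o(1)$. Hence $\langle z_\e[Q]\rangle_B\to\mu(Q)$ for each fixed periodic $Q$. Conversely, given any configuration $Q$, restrict it to a largest cube of sites in $\Z_\e(B)$ whose side is a multiple of $k$, and let $Q'$ be the periodic extension. The cells of these sites fill $B$ up to a layer of width $O(\e)$. The proof of \eqref{loc} then gives $\langle z_\e[Q]\rangle_B=\mu(Q')+o(1)$, uniformly in $Q$.

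Since $C$ is compact, these two facts show that $C_\e(B)\to C$ as $\e\to0$, for all $B\in\mathcal D$. The proof of Theorem \ref{compact} thus applies with no extraction of subsequences and with $C(x)=C$. The integrand $g(Q)=\min\{t:(Q,t)\in C\}$ depends neither on $x$ nor on $\Om$. Finally, the proof of Corollary \ref{cell} applies word for word to this $g$, and shows that $g=f_{\rm hom}$.
\end{proof}

\end{document}
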